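\documentclass[runningheads]{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\spnewtheorem*{theorem*}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{oq}{Open Question}{\bfseries}{\itshape}

\title{A Near-Linear Hirsch Bound for\\ Almost Maximal Circuit Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The circuit diameter conjecture asks whether any two vertices of a $d$-dimensional polytope with $f$ facets are joined by at most $f-d$ steps along circuits, each as long as feasibility permits. With arbitrary step lengths $d$ steps suffice, so the difficulty of the conjecture lies in the maximality of the steps. For maximal steps, the best published general bound is Natura's $O(m^2\log m)$, where $m=f-d$. Our main contribution is to show that the conjectured bound holds up to a logarithmic factor as soon as steps may fall short of maximal by any fixed fraction $\eps>0$.

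In fact, the number of facets becomes irrelevant. Every vertex of every $d$-dimensional polytope can be reached from every point in $O(\eps^{-1}d\log(d/\eps))$ such steps. For fixed $\eps$ this is optimal up to the logarithm. For $\eps=0$, no bound in terms of $d$ exists, even for polygons. The proof shows that, near a suitable part of the boundary, almost maximal steps can imitate a long step that would end far from both ends of its chord.
\end{abstract}

%---------------------------------------------------------------------
\section{Introduction}

How many steps does it take to travel between two vertices of a polytope? For steps along edges, Hirsch conjectured the bound $f-d$, where $f$ is the number of facets and $d$ is the dimension. This fails for unbounded polyhedra \cite{kw}, for monotone walks \cite{todd}, and for polytopes \cite{santos}. Polytopes of superpolynomial diameter have recently been reported as well (see the account in \cite{cw}).

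Borgwardt, Finhold, and Hemmecke \cite{bfh} proposed to walk along all {\em circuits}, the directions that edges can take when the facets are translated. The resulting {\em circuit diameter} bounds the combinatorial diameter from below, and it also bounds from below the worst-case number of iterations of circuit augmentation schemes. In this work, we determine the order of this diameter, up to a logarithmic factor, when the steps are almost maximal. Section~\ref{sec:background} gives the definitions and earlier results, and Section~\ref{sec:contributions} describes our contributions.

\subsection{Circuit Diameters and Almost Maximal Steps}\label{sec:background}

Let $P=\{\bx \colon A\bx=\mathbf{b},\ B\bx\le \mathbf{c}\}$ be a polytope. The data may be real, and the description may be redundant.

\begin{definition}[Circuits]
A vector $\bg\in\ker(A)\setminus\{\mathbf{0}\}$ is a circuit of $P$ if $B\bg$ has inclusion-minimal support among all $B\bv$ with $\bv\in\ker(A)\setminus\{\mathbf{0}\}$.
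\end{definition}

We do not normalize circuits. Up to scaling, there are finitely many. For $\by\in P$, let $\alpha^*(\by,\bg)=\max\{\alpha\colon \by+\alpha\bg\in P\}$.

\begin{definition}[$\eps$-Maximal Circuit Walk]\label{def:walk}
Let $0\le\eps\le1$. An $\eps$-maximal step leads from a point $\by\in P$ to $\by+\alpha\bg$, where $\bg$ is a circuit, $\alpha>0$, and
\[(1-\eps)\,\alpha^*(\by,\bg)\ \le\ \alpha\ \le\ \alpha^*(\by,\bg).\]
An $\eps$-maximal circuit walk is a sequence of such steps. We write $\Delta_\eps(P)$ for the least $k$ such that every vertex of $P$ can be reached from every other vertex in at most $k$ such steps.
\end{definition}

A $0$-maximal step is called {\em maximal}. Thus $\Delta_0(P)$ is the circuit diameter, and the {\em circuit diameter conjecture} \cite{bfh} asserts that $\Delta_0(P)\le f-d$. At the other extreme, $\Delta_1(P)$ is the feasible circuit diameter of Borgwardt, De Loera, and Finhold \cite{bdf}, who showed that $\Delta_1(P)\le\min\{d,f-d\}$. As emphasized in \cite{bbb,bsy}, the conjecture therefore asks whether the Hirsch bound fails because of the restriction to edges or because of the restriction to maximal steps.

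Black, Borgwardt, and Brugger \cite{bbb} showed that Todd's polytope and the spindles underlying Santos' construction do not provide the long walks in the circuit setting that they provide for edges. General upper bounds on $\Delta_0$ were given in terms of the circuit imbalance \cite{dknv} and of straight line complexity \cite{dkk}. Natura \cite{natura} then proved the bound $O(m^2\log m)$ with $m=f-d$, which does not depend on the coefficients. Some dependence on $f$ is unavoidable, since there are $f$-gons of circuit diameter $\lfloor f/2\rfloor$ \cite[Theorem 3]{bdf}.

We are not aware of earlier work on the range $0<\eps<1$. Note that the tolerance in Definition~\ref{def:walk} is relative to the step itself. Ending close to the boundary of $P$ does not make a step $\eps$-maximal. For small $\eps$, the midpoint of a chord can never be the end of a step along that chord. In a cube, for instance, a walk that starts at a vertex keeps every coordinate within an $\eps$-fraction of one of its two bounds.

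\subsection{Contributions}\label{sec:contributions}

Our main result, proved in Section~\ref{sec:main}, is a bound in terms of the dimension alone.

\begin{theorem*}
Let $P$ be a polytope of dimension $d\ge1$, and let $0<\eps\le 1/2$. Every vertex of $P$ can be reached from every point of $P$ by an $\eps$-maximal circuit walk of length at most
$300\,\eps^{-1}d\ln(d/\eps)$.
\end{theorem*}

The bound depends neither on the number of facets nor on the coefficients. Two vertices always lie in a face of dimension at most $f-d$, so we obtain the following approximate form of the circuit diameter conjecture.

\begin{theorem*}
For every fixed $\eps>0$, every $d$-dimensional polytope $P$ with $f$ facets satisfies $\Delta_\eps(P)=O(m\log(m+1))$, where $m=f-d$. The Hirsch bound $\Delta_\eps(P)\le f-d$ itself holds whenever $\eps\le1/2$ and $f-d\ge300\,\eps^{-1}d\ln(d/\eps)$.
\end{theorem*}

For fixed $\eps$, cubes show that both estimates are tight up to the logarithm. Thus, requiring steps to be, say, $99\%$ maximal costs only a logarithmic factor over allowing arbitrary step lengths. Any polynomial excess over the Hirsch bound for circuit walks would have to come from {\em exact} maximality.

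The obstacle in known arguments is overshooting. The difference between the target and the current point is a sum of $d$ sign-compatible circuits, but a maximal step along one of them may pass far beyond the intended point. Dadush, Koh, Natura, and V\'egh \cite{dknv} use such steps to shrink the slacks of $d$ facets through the target at a geometric rate, and Natura \cite{natura} repeats this once for each of $O(m)$ combinatorial events. We borrow this shrinking procedure but run it only once.

Our new ingredient, developed in Section~\ref{sec:control}, is that once these slacks are small, overshooting can be avoided altogether. We show that each long summand $\bg$ runs close to the boundary of $P$, in a direction $\bh$ that meets only facets {\em coupled} to $\bg$. Such facets act as brakes. By repeatedly leaving them and falling back onto them, we follow $\bg$ for a controlled distance in $O(1/\eps)$ steps. This brings us close to the target, and $4d$ further steps reach it exactly.

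We do not decide the conjecture for $\eps=0$, and we do not improve the known bounds on $\Delta_0$. Our walks are not monotone, they use knowledge of the target, and we treat only bounded polyhedra. Two quantitative questions remain.

\begin{oq}
Is $\Delta_\eps(P)=O(d)$ for every fixed $\eps>0$? Can the factor $\eps^{-1}$ in our bound be replaced by a power of $\log(1/\eps)$?
\end{oq}

%---------------------------------------------------------------------
\section{Controlling the Length of a Circuit Step}\label{sec:control}

In this section, we show how almost maximal steps imitate steps that are far from maximal. Section~\ref{sec:slack} fixes coordinates. In Section~\ref{sec:sliding}, we describe how to slide along the boundary, given a suitable second direction. In Section~\ref{sec:direction}, we prove that such a direction exists.

Throughout Sections~\ref{sec:control} and~\ref{sec:finish}, we fix $0<\eps\le1/2$, a polytope $P$ of dimension $d\ge2$, and a target vertex $\bp$. Steps of length zero are tacitly omitted.

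\subsection{Slack Coordinates and Conformal Sums}\label{sec:slack}

We identify a point $\bx\in P$ with its slack vector $\mathbf{c}-B\bx$, and discard the coordinates that vanish on all of $P$. Then
\[P=(\bw+W)\cap\R^n_{\ge0},\]
where $W\subseteq\R^n$ is a subspace of dimension $d$ and $\bw>\mathbf{0}$ is the centroid of $P$. Every support-minimal nonzero vector of $W$ corresponds to a circuit of the original description. From now on, these are the vectors we call circuits.

A classical property of the centroid of a $d$-dimensional convex body is that $\bw-\frac1d(\bx-\bw)\in P$ for all $\bx\in P$ \cite[\S34]{bf}. Hence $x_j\le(d+1)w_j$ for all $j$. Positive scaling of coordinates preserves circuits and $\eps$-maximal steps, so we may assume that
\begin{equation}\label{eq:box}
\one=(1,\dots,1)\in P\subseteq[0,d+1]^n .
\end{equation}

Since $\bp$ is a vertex, there is a set $N$ of $d$ coordinates such that $\bp_N=\mathbf{0}$ and the map $\bv\mapsto\bv_N$ is injective on $W$. We define the linear function
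\[\lambda(\bv)=\sum_{j\in N}v_j .\]
On $P$ it is non-negative and vanishes only at $\bp$. It may nevertheless be tiny at points far from $\bp$.

We write $\bu\sqsubseteq\bv$ if every $u_i$ lies between $0$ and $v_i$. The following is the conformal sum property \cite{rock}, with the number of terms given by Carath\'eodory's theorem (see also \cite{dknv}).

\begin{proposition}\label{prop:conformal}
Every vector $\bv$ in a $k$-dimensional subspace $L$ of $\R^n$ is a sum of at most $k$ support-minimal nonzero vectors $\bu$ of $L$, each satisfying $\bu\sqsubseteq\bv$.
\end{proposition}

We call this a {\em conformal sum}. If $\bx,\bx+\bv\in P$, then adding to $\bx$ any combination of the summands with coefficients in $[0,1]$ gives a point of $P$. We also use the standard fact that if $\bu\in L$ is support-minimal, then every $\bv\in L$ with $\supp(\bv)\subseteq\supp(\bu)$ is a multiple of $\bu$.

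All of our non-maximal steps come from one observation: a point near one end of a chord can be reached by way of the other end.

\begin{lemma}\label{lem:chord}
Let $\bg$ be a circuit with $\by,\by+\bg\in P$. Suppose that $g_j>0$ and $y_j\le\eps g_j$ for some $j$. Then $\by$ can be reached from any point of $P$ on the line $\by+\R\bg$ in at most two $\eps$-maximal steps.
\end{lemma}

\begin{proof}
The set $\{\tau\colon\by+\tau\bg\in P\}$ is an interval $[-a,a']$ with $0\le a\le\eps$ and $a'\ge1$. Take a maximal step to $\by+a'\bg$, and then step along $-\bg$ to $\by$. The second step has length $a'$ out of a possible $a+a'$, and $a'/(a+a')\ge1/(1+\eps)\ge1-\eps$. \qed
\end{proof}

\subsection{Sliding Along the Boundary}\label{sec:sliding}

Suppose that we want to travel from $\bx$ along a circuit $\bg$, but not beyond $\bx+\bg$. A nearby facet can serve as a brake if it is not parallel to $\bg$. A parallel facet can serve as well, provided that $\bg$ splits into one circuit that leaves the facet and one that returns to it.

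\begin{definition}[Coupled Coordinates]\label{def:coupled}
Let $\bx\in P$ and let $\bg$ be a circuit. A coordinate $j$ is coupled to $\bg$ at $\bx$ if $g_j\ne0$, or if $\bg=\bg^++\bg^-$ for two circuits $\bg^+,\bg^-$ such that
\begin{enumerate}
\item[(i)] $g^+_j>0$,
\item[(ii)] $g^+_i$ lies between $0$ and $g_i$ for all $i\in\supp(\bg)$, and
\item[(iii)] $g^+_i\ge\min\{0,1-x_i\}$ for all $i\notin\supp(\bg)$.
\end{enumerate}
\end{definition}

Let $\bx,\bx+\bg\in P$ and let $\bh$ be another circuit. For $t\in[0,1]$, we push the point $\bx+t\bg$ to the boundary in direction $\bh$, by setting
\begin{equation}\label{eq:b}
b(t)=\min_{j\colon h_j<0}\frac{x_j+tg_j}{|h_j|},\qquad \by(t)=\bx+t\bg+b(t)\bh .
\end{equation}
The minimum is over a nonempty set because $P$ is bounded. The function $b$ is non-negative, continuous, and concave. For $t\in[0,1]$ and $s\ge0$, we have $\bx+t\bg+s\bh\in P$ if and only if $s\le b(t)$.

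\begin{lemma}\label{lem:slide}
Suppose that $b(t)\|\bh\|_\infty<1$ for all $t\in[0,1]$, and that every coordinate $j$ with $h_j<0$ and $x_j<1$ is coupled to $\bg$ at $\bx$. Then, for some $t\in[1/2,1]$, there is an $\eps$-maximal circuit walk of length at most $14/\eps$ from $\bx$ to $\by(t)$.
\end{lemma}

\begin{proof}
One maximal step along $\bh$ leads to $\by(0)$. Let $\delta=\eps/4$. We claim that from $\by(t)$ with $t<1/2$, at most three steps lead to some $\by(t')$ with $t+\delta/2\le t'\le1$. The total length is then at most $1+3\lceil4/\eps\rceil\le14/\eps$.

To prove the claim, let $j$ attain the minimum in \eqref{eq:b} at $t$. Thus $h_j<0$ and $y(t)_j=0$.

\smallskip\noindent{\em Case 1: $b(1)<b(t)$.}
Let $s=(1-\delta)b(t)+\delta b(1)$ and $\mathbf{z}=\bx+t\bg+s\bh$. Then $s>b(1)\ge0$ and
\[z_j=(b(t)-s)|h_j|\le\frac{\delta}{1-\delta}\,s|h_j|\le\eps s|h_j| .\]
Since $\mathbf{z}-s\bh\in P$, Lemma~\ref{lem:chord} applies to $\mathbf{z}$ and the circuit $-s\bh$. So we reach $\mathbf{z}$ from $\by(t)$ in two steps.

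Now take a maximal step along $\bg$. By concavity, $b(t+\delta(1-t))\ge s$, whereas $b(1)<s$. Hence the step ends at $\bx+t'\bg+s\bh$ for some $t'$ with $t+\delta(1-t)\le t'<1$. By continuity $b(t')=s$, so this point is $\by(t')$.

\smallskip
In the remaining cases, $b(1)\ge b(t)$. This has two consequences. First,
\begin{equation}\label{eq:room}
\by(t)+(1-t)\bg\in P .
\end{equation}
Second, $x_j+g_j\ge b(1)|h_j|\ge b(t)|h_j|=x_j+tg_j$, so $g_j\ge0$. We will also use that $\delta\le\eps(1-t-\delta)$, which holds because $1-t-\delta\ge3/8$.

\smallskip\noindent{\em Case 2: $b(1)\ge b(t)$ and $g_j>0$.}
The $j$th coordinate of $\by(t)+\delta\bg$ is $\delta g_j$. By \eqref{eq:room}, Lemma~\ref{lem:chord} applies to this point and the circuit $(1-t-\delta)\bg$, so we reach it in two steps. A maximal step along $\bh$ then leads to $\by(t+\delta)$.

\smallskip\noindent{\em Case 3: $b(1)\ge b(t)$ and $g_j=0$.}
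Here $x_j=b(t)|h_j|<1$, so $j$ is coupled to $\bg$ by a splitting $\bg=\bg^++\bg^-$. We check that
\begin{equation}\label{eq:roomplus}
\by(t)+(1-t)\bg^+\in P .
\end{equation}
For $i\in\supp(\bg)$, non-negativity of the $i$th coordinate follows from \eqref{eq:room} and Definition~\ref{def:coupled}(ii). For $i\notin\supp(\bg)$, only the case $g^+_i<0$ needs attention. There, condition (iii) gives $|g_i^+|\le x_i-1\le x_i+b(t)h_i=y(t)_i$.

By \eqref{eq:roomplus}, Lemma~\ref{lem:chord} applies to the point $\by(t)+\delta\bg^+$ and the circuit $(1-t-\delta)\bg^+$. So we reach this point in two steps. From there, step along $\bg^-$ to $\by(t)+\delta\bg$, which lies in $P$ by \eqref{eq:room}. Its $j$th coordinate is zero. Since $g^-_j=-g_j^+<0$, the step is maximal, and since $h_j<0$, its endpoint is $\by(t+\delta)$. \qed
\end{proof}

\subsection{Existence of a Coupled Direction}\label{sec:direction}

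It remains to find $\bh$. The next lemma is the key to our bound. It applies to every circuit that is sign-compatible with $\bp-\bx$ and long compared with $\lambda(\bx)$.

\begin{lemma}\label{lem:direction}
Let $\bx\in P$, let $\bg\sqsubseteq\bp-\bx$ be a circuit, and let $\gamma=\|\bg\|_\infty$. Suppose that
\[\lambda(\bx)\le\frac{\min\{1,\gamma\}}{16d^3}.\]
Then there is a circuit $\bh$ with the following properties:
\begin{enumerate}
\item[(a)] $\lambda(\bh)\le0$;
\item[(b)] $b(t)\|\bh\|_\infty\le4d^3\lambda(\bx)$ for all $t\in[0,1]$, with $b$ as in \eqref{eq:b};
\item[(c)] every coordinate $j$ with $h_j\neq0$ and $x_j<1$ is coupled to $\bg$ at $\bx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\bx)$ and $\bv=\one-\bx\in W$. By \eqref{eq:box}, $\|\bv\|_\infty\le d$ and $\gamma\le d+1$. Choose a coordinate $k$ with $|g_k|=\gamma$. Since $\bg_N\ne\mathbf{0}$, we may also choose $\ell\in N\cap\supp(\bg)$. As $\bg\sqsubseteq\bp-\bx$ and $p_\ell=0$, we have
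\begin{equation}\label{eq:ell}
0<|g_\ell|\le x_\ell\le\lambda .
\end{equation}
The idea is that $\bv$ is much larger than $\bg$ in coordinate $\ell$, but not in coordinate $k$. We decompose $\bv$ modulo $\bg$ and keep the summands that witness this discrepancy.

\smallskip\noindent{\em Step 1: Decomposing $\bv$ modulo $\bg$.}
Let $Z$ be the complement of $\supp(\bg)$. As $\bg$ is a circuit, the projection of $W$ to the coordinates in $Z$ has kernel $\R\bg$. Its image $W_Z$ therefore has dimension $d-1$. By Proposition~\ref{prop:conformal},
\[\bv_Z=\bu^1_Z+\dots+\bu^r_Z,\qquad r\le d-1,\]
where $\bu^1,\dots,\bu^r\in W$, and each $\bu^a_Z\sqsubseteq\bv_Z$ is support-minimal in $W_Z$. After adding multiples of $\bg$, we may assume that $u^a_k=0$ for all $a$. Then
\[\bu^1+\dots+\bu^r=\bv':=\bv-\frac{v_k}{g_k}\,\bg ,\]
because the two sides agree on $Z\cup\{k\}$. Note that $\|\bv'\|_\infty\le2d$ and, by \eqref{eq:ell}, $v'_\ell\ge1-\lambda-d\lambda/\gamma$.

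Call $\bu^a$ {\em large} if $|u^a_i|\ge|g_i|$ for some $i\in\supp(\bg)$, and {\em small} otherwise.

\smallskip\noindent{\em Step 2: Large summands give splittings.}
Let $\bu$ be a large summand, and let $j\in Z$ satisfy $u_j\neq0$ and $x_j<1$. We show that $j$ is coupled to $\bg$ at $\bx$.

Let $\rho_-$ and $\rho_+$ be the minimum and the maximum of $u_i/g_i$ over $i\in\supp(\bg)$. One of these ratios is zero, and another has absolute value at least $1$. So $\rho:=\rho_+-\rho_-\ge1$. Define
\[\bg^+=\frac{\bu-\rho_-\bg}{\rho},\qquad \bg^-=\frac{\rho_+\bg-\bu}{\rho}.\]
Then $\bg^++\bg^-=\bg$, and $g^+_i/g_i\in[0,1]$ for all $i\in\supp(\bg)$. On $Z$ we have $\bg_Z^+=\bu_Z/\rho\sqsubseteq(\one-\bx)_Z$. This gives condition (iii) of Definition~\ref{def:coupled}. It also gives $g^+_j>0$, since $u_j\ne0$ and $x_j<1$.

To see that $\bg^+$ is a circuit, let $\mathbf{z}\in W$ have its support in $\supp(\bg^+)$. Then $\mathbf{z}_Z$ is a multiple of the support-minimal vector $\bu_Z$, so $\mathbf{z}$ lies in the plane spanned by $\bg$ and $\bu$. Moreover, $\bg^+$ vanishes at some $i\in\supp(\bg)$, and hence so does $\mathbf{z}$. The vectors of the plane that vanish at $i$ form a line, so $\mathbf{z}$ is a multiple of $\bg^+$. The same argument applies to $\bg^-$.

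\smallskip\noindent{\em Step 3: Choosing $\bh$.}
Let $\bh^0$ be the sum of the large summands. Individual summands may be arbitrarily long, but their sum is not. Indeed, $\bh^0_Z\sqsubseteq\bv_Z$, and for $i\in\supp(\bg)$ the small summands contribute at most $(d-1)|g_i|$ to $v_i'$ in absolute value. Therefore
\[\|\bh^0\|_\infty\le2d+(d-1)(d+1)\le2d^2\]
and, by \eqref{eq:ell} and the hypothesis on $\lambda$,
\[h^0_\ell\ \ge\ 1-\lambda-\frac{d\lambda}{\gamma}-(d-1)\lambda\ \ge\ \frac12 .\]
A conformal sum for $\bh^0$ contains a circuit $\bh\sqsubseteq\bh^0$ with $h_\ell\ge1/(2d)$. Replacing $\bh$ by $-\bh$ if necessary, we obtain (a).

If $j\in Z$ and $h_j\neq0$, then $h_j^0\ne0$, so some large summand is nonzero at $j$. Hence Step 2 yields (c) for $j\in Z$. For $j\notin Z$, it holds by definition.

Finally, $\lambda(\bh)\le0$ and $|h_\ell|\ge1/(2d)$ imply that the negative entries of $\bh_N$ sum to at most $-1/(2d)$. The entries of $(\bx+t\bg)_N$ are non-negative and sum to at most $\lambda$. Thus $b(t)\le2d\lambda$, and (b) follows from $\|\bh\|_\infty\le2d^2$. \qed
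\end{proof}

%---------------------------------------------------------------------
\section{Short Almost Maximal Walks}\label{sec:main}

In this section, we assemble the walk. Section~\ref{sec:finish} shows how to reach a vertex from a nearby point, and Section~\ref{sec:proof} proves the main theorem. In Section~\ref{sec:limits}, we discuss to what extent it is best possible.

\subsection{Reaching a Vertex from a Nearby Point}\label{sec:finish}

We keep the normalization \eqref{eq:box} and set
\[\eta=\frac{\eps^2}{4d^2}.\]
A point within distance $\eta$ of $\bp$ may still be surrounded by arbitrarily many facets that do not contain $\bp$. We get past all of them at once by first moving slightly towards the centroid.

\begin{lemma}\label{lem:finish}
If $\bx\in P$ and $\|\bx-\bp\|_\infty\le\eta$, then there is an $\eps$-maximal circuit walk of length at most $4d$ from $\bx$ to $\bp$.
\end{lemma}

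\begin{proof}
We first walk to a point $\bq\ge(1-\eps/d)\bp$. Let $\beta=\eps/(2d)$ and $\bar\bx=\bx+\eta(\one-\bx)>\mathbf{0}$. Write $\bar\bx-\bx$ as a conformal sum of at most $d$ circuits. We add some of them to $\bx$, one at a time, and call the current point $\by$.

Suppose that $y_j<(1-\beta)\bar x_j$ for some $j$. The unused circuits sum to $\bar\bx-\by$, so one of them, $\bg$, has $g_j\ge\beta\bar x_j/d>0$. With $M=d/(\beta\eps)=2d^2/\eps^2$, we get
\[(\by+\bg)_j\le\bar x_j\le\eps Mg_j .\]
Moreover, $M+1\le1/\eta$, so $\by+\bg+M\bg$ lies coordinatewise between $\bx$ and $\one$ and belongs to $P$. By Lemma~\ref{lem:chord}, applied to the circuit $M\bg$, two steps lead from $\by$ to $\by+\bg$.

After at most $2d$ steps, we thus arrive at a point $\bq\ge(1-\beta)\bar\bx$. Since $\bx\ge\bp-\eta\one$, we have $\bar\bx\ge(1-\eta)\bp$. As $\eta\le\beta$, it follows that $\bq\ge(1-\eps/d)\bp$.

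Now write $\bq-\bp$ as a conformal sum of at most $d$ circuits. We subtract them from $\bq$, one at a time, and again call the current point $\by$. If $\by\neq\bp$, then $y_j>0=p_j$ for some $j\in N$. The unused circuits sum to $\by-\bp$, so one of them, $\bg$, has $g_j\ge y_j/d$. With $M'=d/\eps$, we get
\[(\by-\bg)_j\le y_j\le\eps M'g_j .\]
The point $\by-\bg+M'\bg$ is $\bp$ plus a combination of the summands with coefficients in $[0,M']$. Its $i$th coordinate is therefore at least $p_i-M'\max\{0,p_i-q_i\}\ge0$. By Lemma~\ref{lem:chord}, applied to the circuit $M'\bg$, two steps lead from $\by$ to $\by-\bg$. After at most $2d$ steps, we arrive at $\bp$. \qed
\end{proof}

\subsection{The Diameter Bound}\label{sec:proof}

We are now able to prove our main result.

\begin{theorem}\label{thm:main}
Let $P$ be a polytope of dimension $d\ge1$, and let $0<\eps\le1/2$. From every point of $P$ to every vertex $\bp$ of $P$, there is an $\eps$-maximal circuit walk of length at most $300\,\eps^{-1}d\ln(d/\eps)$.
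\end{theorem}

\begin{proof}
For $d=1$, one maximal step suffices. So let $d\ge2$, use the coordinates of Section~\ref{sec:slack}, and write $L=\ln(d/\eps)>1$. The walk has three phases, and $\bx$ always denotes its current point.

\smallskip\noindent{\em Phase 1: Making $\lambda$ small.}
This phase is the procedure of \cite{dknv}. A conformal sum for $\bp-\bx$ contains a circuit $\bg$ with $\lambda(\bg)\le-\lambda(\bx)/d$. Since $\bx+\bg\in P$, a maximal step along $\bg$ multiplies $\lambda(\bx)$ by at most $1-1/d$. We repeat this until
\begin{equation}\label{eq:small}
\lambda(\bx)\le\frac{\eta}{16d^5}.
\end{equation}
Initially $\lambda(\bx)\le d(d+1)$, and $16d^5\cdot d(d+1)/\eta\le96d^9/\eps^2\le(d/\eps)^9$. So at most $9dL+1$ steps are needed.

\smallskip\noindent{\em Phase 2: Approaching $\bp$.}
Take an $n\times d$ matrix whose columns form a basis of $W$, and let $K$ index $d$ of its rows whose determinant has the largest absolute value. By Cramer's rule, every row is a combination of these rows with coefficients in $[-1,1]$. Hence
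\begin{equation}\label{eq:norm}
\|\bv\|_\infty\le\|\bv_K\|_1\le d\,\|\bv\|_\infty\qquad\text{for all }\bv\in W .
\end{equation}
We measure progress by $\Phi(\bx)=\|(\bx-\bp)_K\|_1$ and maintain \eqref{eq:small}.

Suppose that $\Phi(\bx)>\eta$. A conformal sum for $\bp-\bx$ contains a circuit $\bg$ with $\|\bg_K\|_1\ge\Phi(\bx)/d$. By \eqref{eq:norm}, $\|\bg\|_\infty>\eta/d^2$, so \eqref{eq:small} implies the hypothesis of Lemma~\ref{lem:direction}. The circuit $\bh$ provided by that lemma satisfies
\[b(t)\|\bh\|_\infty\le4d^3\lambda(\bx)\le\frac{\eta}{4d^2}<1\qquad\text{for all }t\in[0,1].\]
By Lemma~\ref{lem:slide}, at most $14/\eps$ steps lead to a point $\bx'=\bx+t\bg+b(t)\bh$ with $t\in[1/2,1]$. Since $\lambda(\bg)\le0$ and $\lambda(\bh)\le0$, the point $\bx'$ again satisfies \eqref{eq:small}. Since $\bg\sqsubseteq\bp-\bx$ and $t\le1$, we have $\Phi(\bx+t\bg)=\Phi(\bx)-t\|\bg_K\|_1$. Therefore
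\[\Phi(\bx')\ \le\ \Phi(\bx)-\frac{\Phi(\bx)}{2d}+d\cdot\frac{\eta}{4d^2}\ \le\ \Bigl(1-\frac1{4d}\Bigr)\Phi(\bx).\]
Initially $\Phi(\bx)\le d(d+1)$, and $d(d+1)/\eta\le6d^4/\eps^2\le(d/\eps)^5$. So after at most $20dL+1$ such rounds, $\Phi(\bx)\le\eta$.

\smallskip\noindent{\em Phase 3: Reaching $\bp$.}
By \eqref{eq:norm}, we now have $\|\bx-\bp\|_\infty\le\eta$. Lemma~\ref{lem:finish} completes the walk in at most $4d$ steps.

\smallskip
Using $dL\ge2$, $L\ge1$, and $\eps\le1/2$, the total length is at most
\[(9dL+1)+\frac{14}{\eps}(20dL+1)+4d\ \le\ \frac{300\,dL}{\eps}.\]
\qed
\end{proof}

Passing to a face gives the bound in the form of the circuit diameter conjecture.

\begin{corollary}\label{cor:hirsch}
Let $P$ be a polytope of dimension $d\ge1$ with $f$ facets, let $k=\min\{d,f-d\}$, and let $0<\eps\le1/2$. Then
\[\Delta_\eps(P)\le300\,\eps^{-1}k\ln(k/\eps).\]
In particular, $\Delta_\eps(P)\le f-d$ whenever $f-d\ge300\,\eps^{-1}d\ln(d/\eps)$.
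\end{corollary}

\begin{proof}
Each of two distinct vertices lies on $d$ facets with linearly independent normals. These two sets of facets have at least $2d-f$ members in common, so the vertices lie in a face $F$ of dimension at most $k$. Describe $F$ by turning the inequalities that are tight on it into equations. Then every circuit of $F$ is a circuit of $P$. Since $F$ is the intersection of $P$ with the affine hull of $F$, every $\eps$-maximal step in $F$ is $\eps$-maximal in $P$. Apply Theorem~\ref{thm:main} to $F$. \qed
\end{proof}

Since $\Delta_\eps(P)$ is non-increasing in $\eps$, the bound for $\eps=1/2$ also covers all larger tolerances.

\subsection{Sharpness and the Limit of Maximal Steps}\label{sec:limits}

The circuits of the $d$-dimensional cube are the coordinate directions. Hence its opposite vertices are $d=f-d$ steps apart for every $\eps$. For fixed $\eps$, Theorem~\ref{thm:main} and Corollary~\ref{cor:hirsch} are therefore tight up to the logarithmic factor.

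We close by showing that the tolerance cannot be removed from Theorem~\ref{thm:main}. The reason is that, for each individual polytope, $\Delta_\eps$ eventually coincides with the circuit diameter.

\begin{proposition}\label{prop:limit}
For every polytope $P$, there is an $\eps_0>0$ such that $\Delta_\eps(P)=\Delta_0(P)$ for all $\eps<\eps_0$.
\end{proposition}

\begin{proof}
Maximal steps are $\eps$-maximal, so $\Delta_\eps(P)\le\Delta_0(P)$. Choose two vertices whose distance with maximal steps is $\Delta_0(P)$. Suppose that, for a sequence $\eps_i\to0$, they are joined by shorter $\eps_i$-maximal walks. Passing to a subsequence, we may assume that these walks have the same length, use the same sequence of circuit directions, and converge pointwise. For a fixed circuit $\bg$, the function $\alpha^*(\cdot,\bg)$ is a minimum of finitely many affine functions and thus continuous on $P$. So every step of the limit is maximal or has length zero. Deleting the latter gives a walk with fewer than $\Delta_0(P)$ maximal steps, a contradiction. \qed
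\end{proof}

Applied to the $f$-gons of circuit diameter $\lfloor f/2\rfloor$ from \cite[Theorem 3]{bdf}, Proposition~\ref{prop:limit} shows that any bound in terms of $d$ and $\eps$ must tend to infinity as $\eps\to0$, already for $d=2$. By Theorem~\ref{thm:main}, in contrast, every fixed positive tolerance makes the diameter of all polygons bounded by a constant, and that of all $d$-dimensional polytopes near-linear in $d$.

%---------------------------------------------------------------------
\end{document}
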